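\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFm}{\mathsf{ZF}^{-}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ucal}{\mathcal U}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{overviewtheorem}{Theorem}
\renewcommand{\theoverviewtheorem}{\Alph{overviewtheorem}}

\title[Bases, ultrafilters and choice]
{Bases, ultrafilters and the axiom of choice without Foundation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fernandes, Mezabarba and Rodrigues proved, without the Axiom of Foundation,
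that the Axiom of Choice holds if all vector spaces in characteristic zero
have bases. We give a short proof that uses no Galois theory. After Blass's
derivation of Multiple Choice, it needs bases over $\Q$ only, and it rests on
the fact that $m$ vectors in $\Q^{m+1}$ lie in a hyperplane. The proof also
works with atoms.
\end{abstract}

\maketitle

\section{Introduction}

Hamel~\cite{Hamel} obtained a basis of $\mathbb R$ over $\Q$ from a
well-ordering of the reals, and in the same way the Axiom of Choice ($\AC$)
provides a basis for any vector space. The converse is due to
Blass~\cite{Blass}. From the existence of bases he derived the Axiom of
Multiple Choice ($\MC$), which asks only for a nonempty finite subset of each
set in a family of nonempty sets. He then used the fact that $\MC$ implies
$\AC$ in $\ZF$~\cite{FelgnerJech}. The first half of this argument takes place
in $\ZFm$, that is, in $\ZF$ without the Axiom of Foundation, and, as noted
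in~\cite{FMR}, it needs only characteristic zero.

\begin{theorem}[Blass \cite{Blass}]\label{thm:blass}
In $\ZFm$, the existence of bases for all vector spaces over fields of
characteristic zero implies $\MC$.
\end{theorem}

The second half cannot be carried out in $\ZFm$, where $\MC$ is strictly weaker
than $\AC$~\cite{Levy}. Whether Blass's conclusion nevertheless holds there was
settled only recently.

\begin{theorem}[Fernandes, Mezabarba and Rodrigues \cite{FMR}]\label{thm:main}
The following statements are equivalent over $\ZFm$:
\begin{enumerate}
\item $\AC$;
\item all vector spaces have bases;
\item all vector spaces over fields of characteristic zero have bases.
\end{enumerate}
\end{theorem}

The proof in~\cite{FMR} embeds a given set in a Galois extension of a
well-ordered field. It then climbs through well-ordered intermediate fields,
using bases over each of them, until a Galois-theoretic criterion shows that
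the remaining degree is finite. We know of no other proof. Guo~\cite{Guo} has
since shown in $\ZF$ that bases over any one field imply $\AC$, but his
argument uses Foundation.

We deduce Theorem~\ref{thm:main} from the case $K=\Q$ of the following
statement.

\begin{theorem}\label{thm:fixed}
In $\ZFm$, let $K$ be a well-orderable field. If $\MC$ holds and every
$K$-vector space has a basis, then $\AC$ holds.
\end{theorem}

The outer scheme of our proof comes from~\cite{FMR}: use $\MC$ to attach a
finite family of witnesses to every possible stage of a construction, advance
by means of a symmetric function of that family, and stop by Hartogs's theorem.
The difference is that our stages are filters instead of fields. The Galois
theory is then replaced by the solvability of $m$ homogeneous linear equations
in $m+1$ unknowns, and no well-orderings have to be built or extended along the
way.

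Section~\ref{sec:structure} reduces Theorems~\ref{thm:main}
and~\ref{thm:fixed} to two statements about filters, which are proved in
Sections~\ref{sec:finite} and~\ref{sec:ultra}. Section~\ref{sec:blass} recalls
Blass's proof of Theorem~\ref{thm:blass}, so that the paper is self-contained.

\section{Structure of the proof}\label{sec:structure}

All arguments from here on take place in $\ZFm$, and $K$ is a fixed
well-orderable field.

Under $\MC$, it only remains to choose from finite sets. Ultrafilters are
known to do this (see \cite[Chapter~2]{Jech}), so our aim is the following.

\begin{overviewtheorem}\label{thm:ultra}
If $\MC$ holds and every $K$-vector space has a basis, then every filter on a
set is contained in an ultrafilter.
\end{overviewtheorem}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $(X_i)_{i\in I}$ be a family of nonempty sets. By $\MC$ we may assume that
each $X_i$ is finite. Let $A$ be the set of functions $a$ such that $\dom a$ is
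a finite subset of $I$ and $a(i)\in X_i$ for all $i\in\dom a$. Any finitely
many of the sets $A_i=\{a\in A:i\in\dom a\}$ have a common element, so by
Theorem~\ref{thm:ultra} some ultrafilter $\Ucal$ on $A$ contains all of them.
For each $i$, the finitely many sets $\{a\in A_i:a(i)=x\}$, with $x\in X_i$,
partition $A_i$. Exactly one of them is in $\Ucal$, and the corresponding $x$
is our choice from $X_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The usual proof of $(1)\Rightarrow(2)$ by Zorn's lemma makes no use of
Foundation, and $(2)\Rightarrow(3)$ is trivial. Given $(3)$,
Theorem~\ref{thm:blass} yields $\MC$, and Theorem~\ref{thm:fixed} with $K=\Q$
yields $\AC$.
\end{proof}

To prove Theorem~\ref{thm:ultra}, we attach to each filter $\Fcal$ on a set $A$
the $K$-vector space
\[
 V_\Fcal=
 \frac{\{f\colon A\to K\ :\ f\text{ has finite range}\}}
      {\{f\colon A\to K\ :\ f\text{ has finite range and vanishes on some }
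        F\in\Fcal\}}.
\]
This is a subspace of the reduced power $K^A/\Fcal$. (For an earlier use of
reduced powers in the study of choice principles, see~\cite{Luxemburg}.) By an
\emph{independent sequence} in a vector space we mean a linearly independent
family $(v_n)_{n<\omega}$.

If $V_\Fcal$ has a finite basis, it is easy to extend $\Fcal$ to an
ultrafilter. If it has an infinite basis, $\MC$ turns that basis into an
independent sequence. We cannot pick one such sequence for every $\Fcal$, but
$\MC$ picks finitely many, and this is enough to enlarge all these filters
simultaneously.

\begin{overviewtheorem}\label{thm:step}
For every set $A$ there is a function that assigns, to each filter $\Fcal$ on
$A$ and each nonempty finite set $\Ccal$ of independent sequences in $V_\Fcal$,
a filter $\Fcal^+$ on $A$ with $\Fcal\subsetneq\Fcal^+$.
\end{overviewtheorem}

Since a filter cannot be enlarged forever, Theorem~\ref{thm:ultra} will follow.

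\section{Set-theoretic preliminaries}\label{sec:prelim}

We use three standard facts of $\ZFm$. Finite families of nonempty sets have
choice functions. For every set there is an ordinal that does not inject into
it (Hartogs's theorem). If a set is well-orderable, so are the set of its
finite sequences and the set of its finite subsets.

Filters are proper: they do not contain $\varnothing$. Let $\Fcal$ be a filter
on $A$. A set $Y\subseteq A$ is \emph{positive} (for $\Fcal$) if it meets every
member of $\Fcal$. In that case
\[
 \Fcal[Y]=\{Z\subseteq A: F\cap Y\subseteq Z\text{ for some }F\in\Fcal\}
\]
is a filter containing $\Fcal\cup\{Y\}$. Both the positivity of $Y$ and the
filter $\Fcal[Y]$ are unaffected if $Y$ is modified outside a member of
$\Fcal$. Since $\Fcal$ is closed under finite intersections, every finite
partition of $A$ has a positive piece.

\section{Finite families of independent sequences}\label{sec:finite}

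\begin{proof}[Proof of Theorem~\ref{thm:step}]
Fix, once and for all, a well-ordering of the finite subsets of $K^{<\omega}$.

Let $\Fcal$ and $\Ccal$ be given, and put $m=|\Ccal|$. For each
$v=(v_n)_{n<\omega}\in\Ccal$ and each $n\le m$, take a function $f_{v,n}$ of
finite range representing $v_n$. This is a finite number of choices. For
$a\in A$ let
\[
 T(a)=\bigl\{\bigl(f_{v,0}(a),\dots,f_{v,m}(a)\bigr):v\in\Ccal\bigr\}
 \subseteq K^{m+1}.
\]
The function $T$ takes finitely many values, so one of its fibers is positive.
Let $S$ be the least set, in the fixed well-ordering, for which
\[
 Y=\{a\in A:T(a)=S\}
\]
is positive, and put $\Fcal^+=\Fcal[Y]$.

Any other choice of the finitely many representatives agrees with ours on a
member of $\Fcal$. It therefore changes $T$ only outside that member, and leads
to the same $S$ and the same $\Fcal^+$. Thus $\Fcal^+$ is a function of $\Fcal$
and $\Ccal$.

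It remains to see that $Y\notin\Fcal$. Since $S$ consists of at most $m$
vectors of $K^{m+1}$, there are $\lambda_0,\dots,\lambda_m\in K$, not all zero,
with $\sum_{n\le m}\lambda_ns_n=0$ for every $(s_0,\dots,s_m)\in S$. Take any
$v\in\Ccal$. By the definition of $Y$, the function
$\sum_{n\le m}\lambda_nf_{v,n}$ vanishes on $Y$. It represents
$\sum_{n\le m}\lambda_nv_n$, which is nonzero because $v$ is independent. Hence
$Y\notin\Fcal$.
\end{proof}

\section{Extending a filter to an ultrafilter}\label{sec:ultra}

\begin{lemma}\label{lem:finite}
If $V_\Fcal$ has a finite basis, then $\Fcal$ is contained in an ultrafilter.
\end{lemma}

\begin{proof}
The indicator functions of pairwise disjoint positive sets are linearly
independent in $V_\Fcal$, because each of these sets meets each member of
$\Fcal$. So there is a finite family of pairwise disjoint positive sets of
greatest possible size. It is nonempty, as $A$ is positive; let $Y$ belong to
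it. For any $Z\subseteq A$, maximality shows that one of $Y\setminus Z$ and
$Y\cap Z$ is not positive, and accordingly $Z\in\Fcal[Y]$ or
$A\setminus Z\in\Fcal[Y]$. Thus $\Fcal[Y]$ is an ultrafilter.
\end{proof}

The next lemma combines the recursion behind L\'evy's partition
lemma~\cite{Levy} with sums over finite blocks of a basis, a device also used
in \cite[Section~5]{FMR}.

\begin{lemma}\label{lem:infinite}
Under $\MC$, a vector space with an infinite basis contains an independent
sequence.
\end{lemma}

\begin{proof}
Let $B$ be an infinite basis, and let $g$ assign to each nonempty subset of $B$
a nonempty finite subset of it. The recursion
$B_n=g\bigl(B\setminus\bigcup_{k<n}B_k\bigr)$ defines pairwise disjoint
nonempty finite sets $B_n\subseteq B$ for all $n<\omega$. The vectors
$v_n=\sum_{b\in B_n}b$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
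Suppose that a filter $\Fcal_0$ on $A$ is contained in no ultrafilter, and let
$\Phi$ be the set of filters on $A$ containing $\Fcal_0$. For each
$\Fcal\in\Phi$, the space $V_\Fcal$ has no finite basis, by
Lemma~\ref{lem:finite}. It therefore has an infinite one, and by
Lemma~\ref{lem:infinite} the set of independent sequences in $V_\Fcal$ is
nonempty. One application of $\MC$ selects a nonempty finite subset
$\Ccal_\Fcal$ of each of these sets. Theorem~\ref{thm:step} now gives a map
$\Fcal\mapsto\Fcal^+$ from $\Phi$ to $\Phi$ with $\Fcal\subsetneq\Fcal^+$.

Put $\Fcal_{\alpha+1}=\Fcal_\alpha^+$, and take unions at limit ordinals; the
union of a nonempty chain in $\Phi$ is again in $\Phi$. The sequence
$(\Fcal_\alpha)$ is strictly increasing, so every ordinal injects into $\Phi$.
This contradicts Hartogs's theorem.
\end{proof}

\section{Multiple choice from bases}\label{sec:blass}

The argument in this section is that of Blass~\cite{Blass}.

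\begin{proof}[Proof of Theorem~\ref{thm:blass}]
Let $(X_i)_{i\in I}$ be a family of nonempty sets, which we may take to be
pairwise disjoint. Regard the elements of $X=\bigcup_iX_i$ as indeterminates.
Let $L=\Q(X)$, and let $E$ be the subfield generated by the quotients $y/x$
with $x$ and $y$ in the same $X_i$. Take a basis $B$ of $L$ over $E$, and for
$x\in X$ write $x=\sum_{b\in B}c_b(x)\,b$ with $c_b(x)\in E$.

If $x,y\in X_i$, then $y/x\in E$, so $c_b(y)=(y/x)\,c_b(x)$ for all $b$. Hence
the nonempty finite set
\[
 R_i=\{c_b(x)/x: b\in B,\ c_b(x)\ne0\}\subseteq L
\]
is the same for all $x\in X_i$. The automorphism of $L$ that doubles the
indeterminates in $X_i$ and fixes the others is the identity on $E$, so it
sends each $r\in R_i$ to $r/2\neq r$. Therefore some indeterminate from $X_i$
occurs in $r$. Assign to $i$ the set of those elements of $X_i$ that occur in
some $r\in R_i$ written in lowest terms. This is a nonempty finite subset of
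$X_i$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:fixed} sharpens \cite[Corollary~7.1]{FMR}, which assumes $\MC$
together with bases over all well-orderable fields of characteristic zero. It
also shows that a single field, such as $\Q$ or $\mathbb F_2$, suffices for the
extension principle considered in \cite[Corollary~8.1]{FMR}.

\begin{corollary}\label{cor:extension}
In $\ZFm$, let $K$ be a well-orderable field. If linearly independent subsets
of $K$-vector spaces can always be extended to bases, then $\AC$ holds.
\end{corollary}

\begin{proof}
Every $K$-vector space has a basis, and so every subspace has a complement. By
Theorem~\ref{thm:fixed} it suffices to derive $\MC$, which follows from the
existence of complements by an argument going back to
Bleicher~\cite{Bleicher}. Given pairwise disjoint nonempty sets
$(X_i)_{i\in I}$, map the free $K$-vector space on $\bigcup_iX_i$ onto the free
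$K$-vector space on $I$ by sending each $x\in X_i$ to $i$. Fix a complement of
the kernel. Each $i$ has a unique preimage in this complement, and the support
of that preimage meets $X_i$ in a nonempty finite set.
\end{proof}

Nothing in our arguments depends on whether the elements of the given sets are
themselves sets. All the results above therefore hold in set theory with atoms,
with or without Foundation. In that setting the well-orderability of $K$ cannot
be dropped from Theorem~\ref{thm:fixed}. Indeed, the second Fraenkel model
satisfies $\MC+\neg\AC$ \cite[Chapter~9]{Jech}, and it contains a field over
which every vector space has a basis \cite[Proposition~5.1]{Guo}.

The field in Section~\ref{sec:blass} depends on the given family. We do not
know whether bases over $\Q$ alone imply $\AC$ in $\ZFm$. By
Theorem~\ref{thm:fixed}, it would be enough to show that they imply $\MC$.

\end{document}
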